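\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\oG}{\overline{G}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\oD}{\overline{D}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
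\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Growth degrees of quasi-semisimple groups]{The degree of
representation growth of \\ quasi-semisimple profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree $\alpha(G)$ of representation growth of a profinite group $G$
is the abscissa of convergence of its representation zeta function. We
prove that $\alpha(G)=\alpha(G/\Zen(G))$ for every quasi-semisimple
profinite group~$G$. This solves the Invariant Degree Problem of Klopsch,
Piccolo and Sp\"ath, who treated the case of bounded Lie ranks.

Moreover, we determine $\zeta_L(\sigma)-1$ for all finite quasi-simple
groups $L$, up to a factor that depends only on $\sigma>0$. This yields an
explicit formula for $\alpha(G)$, and the exact set of degrees that can be
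realised with composition factors from any given infinite set of simple
groups. Finally, we show that a quasi-semisimple profinite group is the
profinite completion of a finitely generated discrete group if and only if
it is finitely generated and has growing Lie ranks. This extends a theorem
of Kassabov and Nikolov to groups with arbitrary centre.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a profinite group $G$ and a real number $x\ge1$, let $R_x(G)$ count
the continuous irreducible complex characters of $G$ of degree at
most~$x$. If all these numbers are finite, $G$ is called
\emph{representation rigid}. The \emph{representation zeta function} of
$G$ is $\zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}$, and the
\emph{degree of representation growth} is
\[
 \alpha(G)=\limsup_{n\to\infty}\frac{\log R_n(G)}{\log n}
 =\inf\{\sigma\in\R_{>0}\mid\zeta_G(\sigma)<\infty\}\in[0,\infty].
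\]
One speaks of \emph{polynomial representation growth} (PRG) when
$\alpha(G)$ is finite. The same notation is used for discrete groups, with
all finite dimensional irreducible representations being counted.

A profinite group $G$ is \emph{quasi-semisimple} if it is topologically
perfect and its \emph{semisimple part} $\oG=G/\Zen(G)$ is a cartesian
product $\prod_{i\in I}S_i$ of non-abelian finite simple groups. Such a
group is the quotient of its \emph{universal covering group}
$\wG=\prod_{i\in I}\wS_i$ by a closed central subgroup; here $\wS$ denotes
the universal cover of~$S$. The \emph{Lie rank} of a simple group of Lie
type is the rank of the ambient algebraic group, and that of $\Alt(m)$
is~$m$. The values given to the sporadic groups, and to the finitely many
groups with several descriptions, do not matter. We say that $G$ has
\emph{growing Lie ranks} if, for each $\ell$, the factor $S_i$ has Lie
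rank at most $\ell$ for only finitely many~$i$.

Kassabov and Nikolov~\cite{KN06} realised every positive real number as
the degree of a product of alternating groups, and Garc\'ia Rodr\'iguez
and Klopsch~\cite[Chapter~6]{Gar16} constructed products of certain
classical groups with prescribed degree. Recently, Klopsch, Piccolo and
Sp\"ath~\cite{KPS26} extended these constructions to all Lie types. They
also showed that PRG is a property of the semisimple part. Their
\emph{Invariant Degree Problem} asks whether $\alpha(G)=\alpha(\wG)$ holds
for all quasi-semisimple groups $G$ with PRG, and they proved that it does
if the Lie ranks are uniformly bounded \cite[Theorem~1.3]{KPS26}. Our
first result solves the problem, and it compares the entire growth
functions.

\begin{theorem}\label{thm:invariance}
Every quasi-semisimple profinite group $G$ satisfies
\[
 \alpha(\oG)=\alpha(G)=\alpha(\wG).
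\]
If $G$ is representation rigid, then for every $\varepsilon>0$ there is a
constant $C$ such that
\begin{equation}\label{equ:comparison}
 R_n(\oG)\le R_n(G)\le R_n(\wG)\le
 C\,n^{\varepsilon}\,R_{n^{1+\varepsilon}}(\oG)
 \qquad\text{for all $n\in\N$.}
\end{equation}
\end{theorem}

It follows that the lower degree $\liminf\log R_n(G)/\log n$ is likewise
determined by~$\oG$. Neither occurrence of $\varepsilon$ in
\eqref{equ:comparison} can be removed, even for groups with PRG; see
Example~\ref{exa:SL2}.

Next we compute the common value of the three degrees.

\begin{definition}\label{def:weight}
Let $L$ be a finite quasi-simple group, $S=L/\Zen(L)$ and
$e(L)=|\wS|/|L|$. If $S$ is of Lie type, let $\Phi$ be the root system of
the ambient algebraic group, $\ell=\rk(\Phi)$ and $N=|\Phi^+|$. Let $p$ be
the characteristic and $q$ the field parameter; Suzuki and Ree groups are
written as ${}^2\mathsf B_2(q^2)$, ${}^2\mathsf G_2(q^2)$,
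${}^2\mathsf F_4(q^2)$. With $a,b$ as in Table~\ref{tab:exponents}, we put
\[
 w_L(\sigma)=
 \begin{cases}
  q^{-a\sigma}+e(L)^{-1}q^{1-b\sigma}+q^{\ell-N\sigma}
    &\text{if $S$ is classical,}\\
  q^{-a\sigma}+q^{\ell-N\sigma}&\text{if $S$ is exceptional,}\\
  m^{-\sigma}&\text{if $S=\Alt(m)$,}
 \end{cases}
\]
and $w_L(\sigma)=1$ if $S$ is sporadic or the Tits group. If $S$ has
several descriptions, we fix one of them.
\end{definition}

\begin{table}[ht]
\small
\begin{tabular}[t]{lccc}
\toprule
classical type&$N$&$a$&$b$\\
\midrule
$\mathsf A_\ell$, $\ell\ge1$&$\binom{\ell+1}{2}$&$\ell$&$\ell$\\[2pt]
${}^2\mathsf A_\ell$, $\ell\ge2$&$\binom{\ell+1}{2}$&$\ell$&$\ell$\\[2pt]
$\mathsf B_\ell$, $\ell\ge3$, $p\ne2$&$\ell^2$&$2\ell-2$&$2\ell-1$\\
$\mathsf C_\ell$, $\ell\ge2$, $p\ne2$&$\ell^2$&$\ell$&$2\ell-1$\\
$\mathsf C_\ell$, $\ell\ge2$, $p=2$&$\ell^2$&$2\ell-1$&$2\ell-1$\\
$\mathsf D_\ell$, ${}^2\mathsf D_\ell$, $\ell\ge4$&$\ell^2-\ell$&$2\ell-3$&$2\ell-2$\\
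\bottomrule
\end{tabular}
\hfill
\begin{tabular}[t]{lcc}
\toprule
exceptional type&$N$&$a$\\
\midrule
${}^2\mathsf B_2$&4&3\\
$\mathsf G_2$, $p\ne3$&6&3\\
$\mathsf G_2$, ${}^2\mathsf G_2$, $p=3$&6&4\\
${}^3\mathsf D_4$&12&5\\
$\mathsf F_4$, $p\ne2$&24&8\\
$\mathsf F_4$, ${}^2\mathsf F_4$, $p=2$&24&11\\
$\mathsf E_6$, ${}^2\mathsf E_6$&36&11\\
$\mathsf E_7$&63&17\\
$\mathsf E_8$&120&29\\
\bottomrule
\end{tabular}
\medskip
\caption{The exponents in Definition~\ref{def:weight}.}
\label{tab:exponents}
\end{table}

\begin{theorem}\label{thm:zeta}
For every $\sigma\in\R_{>0}$ there is a constant $C=C(\sigma)$ such that
all finite quasi-simple groups $L$ satisfy
\[
 C^{-1}w_L(\sigma)\le\zeta_L(\sigma)-1\le C\,w_L(\sigma).
\]
\end{theorem}

Liebeck and Shalev~\cite{LS04,LS05} dealt with alternating groups. For a
fixed Lie type, they identified $\ell/N$ as the threshold beyond which
$\zeta_L(\sigma)\to1$ as $q\to\infty$. Avni, Klopsch, Onn and
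Voll~\cite[Theorem~3.1]{AKOV16} approximated $\zeta_L-1$ by Dirichlet
polynomials, with constants that depend on the root system; see also
\cite[Theorem~A.2]{KPS26}. In Theorem~\ref{thm:zeta} the approximation is
explicit, has at most three terms, and is uniform in the rank.

\begin{corollary}\label{cor:formula}
Let $G$ be an infinite quasi-semisimple profinite group with semisimple
part $\prod_{i\in I}S_i$.
\begin{enumerate}
\item We have
 $\alpha(G)=\inf\{\sigma>0\mid\sum_{i\in I}w_{S_i}(\sigma)<\infty\}$.
\item If $G$ has growing Lie ranks, then
\[
 \alpha(G)=\limsup_{n\to\infty}\frac{\log m_n(G)}{\log n},
 \quad\text{where } m_n(G)=\#\{i\in I\mid R_n(S_i)>1\}.
\]
\item If the Schur multipliers of the $S_i$ have bounded order, then
 $\zeta_{\oG}$, $\zeta_G$ and $\zeta_{\wG}$ converge at exactly the same
 points $\sigma\in\R_{>0}$.
\end{enumerate}
\end{corollary}

For unbounded multipliers, the conclusion of (3) can fail at
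$\sigma=\alpha(G)$; see Example~\ref{exa:boundary}.

We now ask which degrees occur when the composition factors are
restricted. Put $\kappa(S)=\rk(\Phi)/|\Phi^+|$ if $S$ is of Lie type, and
$\kappa(S)=0$ otherwise. For an infinite set $\mathcal S$ of isomorphism
types of non-abelian finite simple groups, let $\kappa(\mathcal S)$ be the
lower limit of $\kappa(S)$ for $S\in\mathcal S$ as $|S|\to\infty$. It is
zero if and only if the Lie ranks in $\mathcal S$ are unbounded.

\begin{theorem}\label{thm:spectrum}
Let $\mathcal S$ be any such set. The degrees $\alpha(G)$ of the infinite
quasi-semisimple profinite groups $G$ whose non-abelian composition
factors lie in $\mathcal S$ form precisely the interval
$[\kappa(\mathcal S),\infty]$. If the Lie ranks in $\mathcal S$ are
unbounded, each value is attained by a group with growing Lie ranks.
\end{theorem}

This sharpens \cite[Theorem~1.4]{KPS26}. The first part of that theorem
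realises the degrees $\varrho>\rk(\Phi)/|\Phi^+|$ for a fixed Lie type and
characteristic. We see that the endpoint occurs too, that nothing below it
does, and that any infinite collection of fields will do. The second part
produces groups of growing Lie ranks from auxiliary groups whose degrees
approach $\varrho$ from below. We see that unboundedness of the ranks is
all that is needed.

A profinite group is a \emph{profinite completion} if it is isomorphic to
$\widehat\Gamma$ for a finitely generated discrete group~$\Gamma$.
Kassabov and Nikolov~\cite{KN06} proved that finitely generated semisimple
groups with growing Lie ranks have this property. Whether such a criterion
holds for all quasi-semisimple groups is recorded as an open question in
\cite[Section~5]{KPS26}. Our last theorem answers it.

\begin{theorem}\label{thm:completion}
A quasi-semisimple profinite group $G$ is a profinite completion if and
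only if it is finitely generated and has growing Lie ranks.

In this case, given a finite subset of $G$ and a countable subset of
$\Zen(G)$, there is a finitely generated subgroup $\Gamma\le G$ containing
both, such that the inclusion induces an isomorphism
$\widehat\Gamma\cong G$.
\end{theorem}

According to \cite[Section~5]{KPS26}, Kionke and Piccolo have unpublished
results of this kind for cartesian products of quasi-simple groups, and we
claim no priority for that case. The main difficulty in
Theorem~\ref{thm:completion} is to pass from such a product to its
quotient by an arbitrary closed central subgroup. Together, our results
give the following extension of \cite[Corollary~1.5]{KPS26}.

\begin{corollary}\label{cor:discrete}
Let $\mathcal S$ be a set of non-abelian finite simple groups of unbounded
Lie ranks, and let $\varrho\in\R_{\ge0}$. There is an infinite cartesian
product $H$ of groups from $\mathcal S$ such that every quasi-semisimple
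profinite group $G$ with $\oG\cong H$ is the profinite completion of a
finitely generated group $\Gamma$ with $\zeta_\Gamma=\zeta_G$ and
$\alpha(\Gamma)=\varrho$.
\end{corollary}

\noindent\textit{Organisation.} Section~\ref{sec:finite} collects the
character theory that we use. Theorem~\ref{thm:invariance} is proved in
Section~\ref{sec:covers}, Theorem~\ref{thm:zeta} and
Corollary~\ref{cor:formula} in Section~\ref{sec:approx}, and
Theorem~\ref{thm:spectrum} in Section~\ref{sec:spectrum}.
Section~\ref{sec:completions} contains the proofs of
Theorem~\ref{thm:completion} and Corollary~\ref{cor:discrete}. The
classification of finite simple groups is used throughout.

\section{Characters of finite quasi-simple groups}\label{sec:finite}

For a finite group $H$, let $\Irr^\#(H)$ be the set of non-principal
irreducible characters, and let $\delta(H)$ be the least of their degrees.
We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. `Almost
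all' means `all but finitely many'.

\subsection{Lusztig series}
For almost all simple groups $S$ of Lie type we have $\wS=\mathbf G^F$,
where $\mathbf G$ is a simply connected simple algebraic group and $F$ is
a Steinberg endomorphism \cite[Section~24.2]{MT11}. The finitely many
exceptions have no effect on our estimates, and we disregard them.

Let $(\mathbf G^*,F^*)$ be dual to $(\mathbf G,F)$, put
$G^*=(\mathbf G^*)^{F^*}$, and let $W$ be the Weyl group. The set
$\Irr(\wS)$ is partitioned into rational series $\mathcal E(t)$, indexed
by the $G^*$-classes of semisimple elements $t\in G^*$. The principal
character lies in $\mathcal E(1)$. Put
$D(t)=|G^*:\mathrm C_{G^*}(t)|_{p'}$. We use the following facts.

\begin{enumerate}
\item[(L1)] The size of $\mathcal E(t)$ is bounded in terms of $\ell$.
Every member of $\mathcal E(t)$ has degree divisible by $D(t)$, and some
member has degree exactly $D(t)$. For each class we fix such a
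member~$\chi_t$.
\item[(L2)] The members of $\mathcal E(t)$ all lie over the same character
$\omega_t$ of $\Zen(\wS)$. For every $F^*$-stable maximal torus
$\mathbf T\le\mathbf G^*$, the map $t\mapsto\omega_t$ is a homomorphism on
$\mathbf T^{F^*}$. If $t\in[G^*,G^*]$, then $\omega_t$ is trivial.
\item[(L3)] Every semisimple element of $G^*$ lies in an $F^*$-stable
maximal torus, and there are at most $|W|$ classes of such tori
under~$G^*$. A conjugacy class meets a maximal torus in at most $|W|$
elements. An $F^*$-stable torus of dimension $k$ has between $(q-1)^k$ and
$(q+1)^k$ fixed points.
\end{enumerate}

Here (L1) follows from Lusztig's Jordan decomposition
\cite[Theorem~2.6.22 and Remark~2.6.26]{GM20}. For (L2), combine
\cite[Proposition~2.2.20]{GM20} with the duality of tori, and see
\cite[Lemma~4.4 and Remark~4.6]{NT13} or \cite[Proposition~A.1]{KPS26}.
The facts in (L3) are standard; see \cite[Chapters~25 and~26]{MT11}.

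\subsection{Characters of small degree}

\begin{proposition}\label{pro:mindeg}
If $S$ is of Lie type, then $\delta(\wS)\asymp\delta(S)\asymp q^a$, with
absolute implied constants. Consequently there is an absolute constant $c$
such that $\delta(S)\le c\,\delta(\wS)$ for all non-abelian finite simple
groups $S$, and $\delta(\wS)\to\infty$ as $|S|\to\infty$.
\end{proposition}

\begin{proof}
The values $\delta(\wS)$ were determined by Tiep and
Zalesskii~\cite{TZ96} for classical groups and by L\"ubeck~\cite{Lu01} for
exceptional groups. In each case $\delta(\wS)\asymp q^a$. For the types in
which $\Zen(\wS)$ can be non-trivial, we need a non-principal character of
degree $O(q^a)$ that is trivial on the centre.

In types $\mathsf A_\ell$, $\mathsf D_\ell$, $\mathsf E_6$, their twists
of order two, and $\mathsf E_7$, the smallest non-principal unipotent
character has this property. In type $\mathsf C_\ell$ with $p\ne2$, one of
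the Weil degrees $(q^\ell\pm1)/2$ is odd. As $\wS$ is perfect, taking
determinants shows that the central involution acts trivially in the
corresponding representation. In type $\mathsf B_\ell$ with $p\ne2$, let
$t\in[G^*,G^*]=\mathsf{PSp}_{2\ell}(q)$ be the image of an involution with
a two-dimensional $(-1)$-eigenspace. Then $\chi_t$ is trivial on the
centre, and $\chi_t(1)\le(q^{2\ell}-1)/(q^2-1)$.

Finally, $\delta(\wS)=\delta(S)=m-1$ if $S=\Alt(m)$ and $m$ is large.
\end{proof}

The next statement is extracted from the classification of low-dimensional
characters. See \cite[Theorems~3.1, 4.1 and~5.2]{TZ96} for linear, unitary
and odd characteristic symplectic groups, \cite[Theorem~6.1]{GT04} for
even characteristic symplectic groups, and \cite[Theorems~1.2--1.4]{Ng10}
for spin groups.

\begin{theorem}[Tiep--Zalesskii, Guralnick--Tiep, Nguyen]\label{thm:gap}
Let $S$ be classical of sufficiently large rank, and let $\mathcal X$ be
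the set of all $\chi\in\Irr^\#(\wS)$ with $\chi(1)\le\delta(\wS)^{3/2}$.
With absolute implied constants, $|\mathcal X|\ll q$ and all but $O(1)$
members of $\mathcal X$ have degree $\gg q^b$.

If $\wS$ is $\SL_{\ell+1}(q)$, respectively $\SU_{\ell+1}(q)$, then
$\mathcal X$ consists of the irreducible Weil characters. These are
indexed by the characters $\mu$ of the group of scalars of order $q-1$,
respectively $q+1$, and the one indexed by $\mu$ lies over the restriction
of $\mu$ to $\Zen(\wS)$.
\end{theorem}

\begin{theorem}[Liebeck and Shalev]\label{thm:LS}
Let $\sigma\in\R_{>0}$. If $S=\Alt(m)$, then
$\zeta_{\wS}(\sigma)=1+O(m^{-\sigma})$ as $m\to\infty$. Moreover, there is
$\ell_0(\sigma)$ such that $\zeta_{\wS}(\sigma)\le2$ for all simple groups
$S$ of Lie rank at least $\ell_0(\sigma)$.
\end{theorem}

This is \cite[Theorem~1.2]{LS05} for classical groups and
\cite[Corollary~2.7]{LS04} for alternating groups. The spin characters of
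the double covers are accounted for in \cite[Proposition~3.5]{KPS26}.

\section{Covering groups and representation growth}\label{sec:covers}

In this section we prove Theorem~\ref{thm:invariance}. We map the
characters of $\wS$ to characters of $S$ in such a way that the degrees
hardly increase and the fibres are small. In bounded rank this is achieved
by a power map on the dual group.

\begin{lemma}\label{lem:power}
Let $S$ be a simple group of Lie type of rank $\ell$, and let $c\ge1$ be
as in Proposition~\ref{pro:mindeg}. There is a map
$\varphi\colon\Irr^\#(\wS)\to\Irr^\#(S)$ such that
$\varphi(\chi)(1)\le c\,\chi(1)$ for all $\chi$, and such that the size of
its fibres is bounded in terms of~$\ell$.
\end{lemma}

\begin{proof}
Put $e=|\Zen(\wS)|\le\ell+1$, and fix $\psi_0\in\Irr^\#(S)$ of degree
$\delta(S)$. For a non-principal $\chi\in\mathcal E(t)$ we define
\[
 \varphi(\chi)=\begin{cases}\chi_{t^e}&\text{if $t^e\ne1$,}\\
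 \psi_0&\text{if $t^e=1$.}\end{cases}
\]
By (L2) we have $\omega_{t^e}=\omega_t^{\,e}=1$, so that
$\varphi(\chi)\in\Irr^\#(S)$. In the first case,
$\mathrm C_{G^*}(t)\le\mathrm C_{G^*}(t^e)$ and (L1) give
$\varphi(\chi)(1)=D(t^e)\le D(t)\le\chi(1)$. In the second case
$\varphi(\chi)(1)=\delta(S)\le c\,\chi(1)$.

Fix a semisimple class of $G^*$, possibly the trivial one. It meets each
maximal torus in at most $|W|$ elements, and each of them has at most
$e^\ell$ preimages under the $e$th power map of that torus. By (L3), at
most $|W|^2e^\ell$ semisimple classes have their $e$th power equal to the
given class. Thus each fibre of $\varphi$ is covered by $2|W|^2e^\ell$
rational series, and (L1) bounds its size.
\end{proof}

\begin{proposition}\label{pro:transfer}
Let $\varepsilon>0$. For almost all non-abelian finite simple groups $S$
there is a map $\varphi\colon\Irr^\#(\wS)\to\Irr^\#(S)$ such that
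\[
 \varphi(\chi)(1)\le\chi(1)^{1+\varepsilon}\quad\text{for all $\chi$},
 \qquad
 \sum_{\chi\in\varphi^{-1}(\psi)}\chi(1)^{-\varepsilon}\le1
 \quad\text{for all $\psi$.}
\]
\end{proposition}

\begin{proof}
If the Lie rank of $S$ is at least $\ell_0(\varepsilon)$, we send every
$\chi$ to one and the same character of degree $\delta(S)$. The second
inequality then holds by Theorem~\ref{thm:LS}. Almost all remaining groups
are of Lie type, and for them we take the map of Lemma~\ref{lem:power}.
Its fibres have size at most some $K=K(\varepsilon)$, so the second
inequality holds once $\delta(\wS)^\varepsilon\ge K$. In both cases
$\varphi(\chi)(1)\le c\,\chi(1)$, so the first inequality holds once
$\delta(\wS)^\varepsilon\ge c$. These conditions exclude only finitely
many~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Write $\oG=\prod_{i\in I}S_i$. If some simple group occurs infinitely
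often, then $G$ is not representation rigid and all three degrees are
infinite. We suppose that all multiplicities are finite and prove
\eqref{equ:comparison}. Only the last inequality requires an argument.

Proposition~\ref{pro:transfer} provides maps $\varphi_i$ for all $i$ in a
cofinite set $J\subseteq I$. We extend them by sending the principal
character to the principal character, which preserves both inequalities.
The irreducible characters of $\wG_J=\prod_{i\in J}\wS_i$ are the products
$\chi=\boxtimes_{i\in J}\chi_i$ with almost all $\chi_i$ principal. Put
$\varphi(\chi)=\boxtimes_{i\in J}\varphi_i(\chi_i)$, regarded as an
irreducible character of~$\oG$. Then
$\varphi(\chi)(1)\le\chi(1)^{1+\varepsilon}$. For
$\psi=\boxtimes_i\psi_i$, the number of $\chi\in\varphi^{-1}(\psi)$ of
degree at most $n$ does not exceed
\[
 n^\varepsilon\sum_{\chi\in\varphi^{-1}(\psi)}\chi(1)^{-\varepsilon}
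 =n^\varepsilon\prod_{i\in J}\;
 \sum_{\chi_i\in\varphi_i^{-1}(\psi_i)}\chi_i(1)^{-\varepsilon}
 \le n^\varepsilon.
\]
Hence $R_n(\wG_J)\le n^\varepsilon R_{n^{1+\varepsilon}}(\oG)$, and
\eqref{equ:comparison} holds with $C=\prod_{i\notin J}|\Irr(\wS_i)|$. We
deduce that
\[
 \alpha(\oG)\le\alpha(G)\le\alpha(\wG)\le
 \varepsilon+(1+\varepsilon)\alpha(\oG)
 \qquad\text{for every $\varepsilon>0$.}\qedhere
\]
\end{proof}

\begin{example}\label{exa:SL2}
Choose primes $q_1<q_2<\dots$, all congruent to $1$ modulo $4$, such that
$\log q_{j+1}\ge M_j^{\,2}$, where
$M_j=\prod_{i\le j}|\SL_2(q_i)|^{q_i}$. Let
$G=\prod_j\PSL_2(q_j)^{q_j}$. By Corollary~\ref{cor:formula}, proved
below, $\alpha(G)=2$.

We have $\delta(\SL_2(q_j))=(q_j-1)/2$ and
$\delta(\PSL_2(q_j))=(q_j+1)/2$. For $n=(q_j-1)/2$ this gives
$R_n(\wG)>n$, whereas $R_n(G)\le M_{j-1}\le\log(2n+1)$. Hence the index
$n^{1+\varepsilon}$ in \eqref{equ:comparison} cannot be replaced by~$n$.

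The two groups have $q_j+4$ and $(q_j+5)/2$ irreducible characters. For
$n=M_j$ we obtain $R_n(\wG)\ge(3/2)^{q_j}R_{n^2}(G)$. Hence the factor
$n^\varepsilon$ cannot be omitted either.
\end{example}

\section{Approximating representation zeta functions of \\
quasi-simple groups}\label{sec:approx}

In this section we prove Theorem~\ref{thm:zeta} and
Corollary~\ref{cor:formula}. We fix $\sigma>0$, and implied constants may
depend on it. We begin with the characters that are responsible for the
middle term of~$w_L$.

\begin{lemma}\label{lem:middle}
If $L$ is a quasi-simple classical group, then
\[
 \zeta_L(\sigma)-1\gg q^{-a\sigma}+e(L)^{-1}q^{1-b\sigma},
\]
with an implied constant that does not depend on the rank.
\end{lemma}

\begin{proof}
Proposition~\ref{pro:mindeg} accounts for the first summand. Write
$L=\wS/Z$, so that $|Z|=e(L)$. We define an $F^*$-stable one-dimensional
torus $\mathbf T_1$ in the adjoint group $\mathbf G^*$. In the linear and
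unitary cases it is the image of the matrices $\diag(\mu,1,\dots,1)$,
taken with respect to an orthonormal basis in the unitary case. Otherwise
it is the image of the maps that act as $\diag(\mu,\mu^{-1})$ on a
rational hyperbolic pair and trivially on its orthogonal complement.

The centraliser $\mathbf M$ of $\mathbf T_1$ is a Levi subgroup. In types
$\mathsf A_\ell$, ${}^2\mathsf A_\ell$, $\mathsf B_\ell$ or
$\mathsf C_\ell$, and $\mathsf D_\ell$ or ${}^2\mathsf D_\ell$, the number
$|G^*:\mathbf M^{F^*}|_{p'}$ equals, respectively,
\[
 \frac{q^{\ell+1}-1}{q-1},\qquad
 \frac{q^{\ell+1}+(-1)^\ell}{q+1},\qquad
 \frac{q^{2\ell}-1}{q-1},\qquad
 \frac{(q^\ell\mp1)(q^{\ell-1}\pm1)}{q-1}.
\]
Hence $\chi_t(1)\ll q^b$ for all $t\in\mathbf T_1^{F^*}$.

By (L2), at least $(q-1)/e(L)$ of these elements $t$ have $\omega_t$
trivial on~$Z$. A conjugacy class contains at most $8$ of them. Indeed,
for $\ell\ge3$ a comparison of eigenvalues shows that $t$ is conjugate at
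most to $t^{\pm1}$, and for $\ell\le2$ we have $|W|\le8$. Thus $L$ has at
least $(q-1)/(8e(L))-1$ non-principal irreducible characters of degree
$O(q^b)$. It also has at least one, because $a\le b$. So it has at least
$(q-1)/(16e(L))$ of them.
\end{proof}

In bounded rank we count characters according to the centralisers of their
semisimple labels, as in \cite{LS05} and \cite[Section~3]{AKOV16}. A
convexity argument then removes all but three terms.

\begin{proposition}\label{pro:bounded}
If $L$ is quasi-simple of Lie type, then
$\zeta_L(\sigma)-1\asymp w_L(\sigma)$, with implied constants that depend
only on $\sigma$ and the rank~$\ell$.
\end{proposition}

\begin{proof}
In this proof all constants may depend on $\ell$, and we may assume that
$q$ is large. We have
$\zeta_S(\sigma)\le\zeta_L(\sigma)\le\zeta_{\wS}(\sigma)$, and
Lemma~\ref{lem:power} gives $\zeta_{\wS}(\sigma)-1\ll\zeta_S(\sigma)-1$.
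Since $e(L)\le\ell+1$, it is enough to treat $L=\wS$.

By (L3), the group $G^*$ has at least $(q-1)^\ell/|W|$ semisimple classes.
Each centraliser contains a maximal torus, so $\chi_t(1)\ll q^N$ for
all~$t$. Hence $\zeta_L(\sigma)-1\gg q^{\ell-N\sigma}$. Together with
Proposition~\ref{pro:mindeg} and Lemma~\ref{lem:middle}, this proves the
lower bound.

For the upper bound, let $\mathbf T$ run through representatives of the
classes of $F^*$-stable maximal tori of $\mathbf G^*$. We sort the
elements $t\in\mathbf T^{F^*}$ by the set $\Psi$ of roots that are trivial
on~$t$. This is the root system of $\mathrm C^\circ_{\mathbf G^*}(t)$.
There are $O(1)$ pairs $(\mathbf T,\Psi)$, so it suffices to bound the
contribution of one of them.

Put $k=\ell-\rk(\Psi)$. The elements in question lie in
$\bigcap_{\beta\in\Psi}\ker\beta$, which is $F^*$-stable of dimension $k$
and has $O(1)$ components. So there are $O(q^k)$ of them. The centraliser
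of $t$ also has $O(1)$ components, and the order formula for finite
reductive groups gives $D(t)\asymp q^{N-|\Psi^+|}$. If $k=0$, the pair
accounts for $O(1)$ non-principal characters, and these contribute
$O(q^{-a\sigma})$. If $k\ge1$, then by (L1) it contributes $O(q^E)$, where
\[
 E=k-(N-|\Psi^+|)\sigma.
\]

For $\ell=1$ this finishes the proof, so let $\ell\ge2$. Let $h'$ be the
largest Coxeter number of a proper connected subdiagram of the Dynkin
diagram. The roots in the rational span of $\Psi$ form a proper parabolic
subsystem $\Psi'$ of rank $\ell-k$. An irreducible system of rank $r$ and
Coxeter number $h$ has $rh/2$ positive roots. Therefore
$|\Psi^+|\le(\ell-k)h'/2$. The resulting upper bound for $E$ is an affine
function of $k\in[1,\ell]$, whence
\begin{equation}\label{equ:convex}
 E\le\max\{1-b'\sigma,\ \ell-N\sigma\},
 \qquad\text{where } b'=N-(\ell-1)h'/2.
\end{equation}

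\smallskip
\noindent\textit{Case 1:} $S$ is classical. We have $h'=\ell$ for
$\mathsf A_\ell$, $h'=2\ell-2$ for $\mathsf B_\ell$ and $\mathsf C_\ell$,
and $h'=2\ell-4$ for $\mathsf D_\ell$. Thus $b'=b$ and
$q^E\le w_L(\sigma)$.

\smallskip
\noindent\textit{Case 2:} $\Phi$ is of type $\mathsf G_2$, $\mathsf F_4$,
$\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. Then $h'=2,6,8,12,18$ and
$b'=5,15,16,27,57$, respectively. Table~\ref{tab:exponents} shows that
$b'\ge a+(N-a)/\ell$ in each case. Hence
\[
 1-b'\sigma\le(1-\tfrac1\ell)(-a\sigma)+\tfrac1\ell(\ell-N\sigma),
\]
and \eqref{equ:convex} yields $E\le\max\{-a\sigma,\ell-N\sigma\}$.

\smallskip
\noindent\textit{Case 3:} $S$ is of type ${}^2\mathsf B_2$ or
${}^3\mathsf D_4$. For ${}^2\mathsf B_2$, the endomorphism $F^*$
interchanges long and short roots. So $\Psi$ cannot have rank~$1$, and
$E=\ell-N\sigma$. For ${}^3\mathsf D_4$, triality permutes the three
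$W$-classes of parabolic subsystems of type $\mathsf A_3$ cyclically, so
the $F^*$-stable system $\Psi'$ is not of this type. For $k=1,2,3,4$ we
obtain $N-|\Psi^+|\ge9,9,11,12$, which in each case is at least
$5+7k/4=a+k(N-a)/\ell$. Hence
$E\le(1-\tfrac k\ell)(-a\sigma)+\tfrac k\ell(\ell-N\sigma)$, and again
$q^E\le w_L(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
For alternating groups the claim follows from Theorem~\ref{thm:LS} and the
character of degree $m-1$. In view of Proposition~\ref{pro:bounded}, we
may suppose that $S$ is classical and that its rank is large in terms
of~$\sigma$. Then $(N-a)\sigma\ge\ell$, that is,
$q^{\ell-N\sigma}\le q^{-a\sigma}$. So Lemma~\ref{lem:middle} gives the
lower bound.

Put $\delta=\delta(\wS)$. We may assume that $\ell\ge\ell_0(\sigma/3)$.
The characters of degree greater than $\delta^{3/2}$ then contribute at
most
\[
 (\delta^{3/2})^{-2\sigma/3}\bigl(\zeta_{\wS}(\sigma/3)-1\bigr)
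 \le\delta^{-\sigma}\ll q^{-a\sigma}.
\]
By Theorem~\ref{thm:gap}, the other non-principal characters contribute
$O(q^{-a\sigma}+q^{1-b\sigma})$. This suffices for symplectic and
orthogonal groups, where $e(L)\le4$. In the linear and unitary cases,
exactly $(q\mp1)/e(L)$ of the Weil characters factor through~$L$. Since
$a=b$, they contribute $O(e(L)^{-1}q^{1-b\sigma})$.
\end{proof}

For a cartesian product $H=\prod_iL_i$ of finite groups we have
$\zeta_H(\sigma)=\prod_i\zeta_{L_i}(\sigma)$, and therefore
\begin{equation}\label{equ:euler}
 \zeta_H(\sigma)<\infty\quad\Longleftrightarrow\quad
 \sum\nolimits_i\bigl(\zeta_{L_i}(\sigma)-1\bigr)<\infty.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Part (1) follows from Theorems~\ref{thm:invariance} and~\ref{thm:zeta}
together with \eqref{equ:euler}. In the situation of (3) we have
$w_{S_i}(\sigma)\asymp w_{\wS_i}(\sigma)$. So $\zeta_{\oG}(\sigma)$ and
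$\zeta_{\wG}(\sigma)$ converge together, and $\zeta_G(\sigma)$ lies
between them.

For (2), let $0<\varepsilon<\sigma$. By Theorem~\ref{thm:LS}, almost all
$i$ satisfy
\[
 \delta(S_i)^{-\sigma}\le\zeta_{S_i}(\sigma)-1
 \le\delta(S_i)^{-(\sigma-\varepsilon)}
 \bigl(\zeta_{S_i}(\varepsilon)-1\bigr)
 \le\delta(S_i)^{-(\sigma-\varepsilon)}.
\]
Hence $\alpha(G)$ is the abscissa of convergence of the Dirichlet series
$\sum_i\delta(S_i)^{-s}$, whose first $n$ coefficients add up to $m_n(G)$.
\end{proof}

\begin{example}\label{exa:boundary}
Let $\varrho>0$. For $j\ge3$ put $q_j=2^j$, $\ell_j=q_j-2$ and
$S_j=\PSL_{q_j-1}(q_j)$. The Schur multiplier of $S_j$ has order $q_j-1$,
so that
\[
 w_{S_j}(\varrho)\asymp q_j^{-\ell_j\varrho}\qquad\text{and}\qquad
 w_{\wS_j}(\varrho)\asymp q_j^{1-\ell_j\varrho}.
\]
Let $G=\prod_jS_j^{\,\nu_j}$, where
$\nu_j=\lceil q_j^{\ell_j\varrho-1}\rceil$. By Theorem~\ref{thm:zeta} and
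\eqref{equ:euler}, the series $\zeta_G(\varrho)$ converges and
$\zeta_{\wG}(\varrho)$ diverges. By Theorem~\ref{thm:invariance}, both
groups have degree~$\varrho$.
\end{example}

\section{Groups with prescribed degree and composition
factors}\label{sec:spectrum}

The estimates of the previous section allow us to write down suitable
multiplicities directly.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Put $\kappa=\kappa(\mathcal S)$, and let $G$ be an infinite
quasi-semisimple group with simple factors $S_i\in\mathcal S$. Suppose
that $0<\sigma<\kappa$. Then almost all $S\in\mathcal S$ are of Lie type
and satisfy $w_S(\sigma)\ge q^{\ell-N\sigma}\ge1$. So the terms of
$\sum_iw_{S_i}(\sigma)$ are bounded away from zero, and the series
diverges. Corollary~\ref{cor:formula} gives $\alpha(G)\ge\kappa$.

Conversely, choose distinct groups $S_j\in\mathcal S$, $j\in\N$, with
$\kappa(S_j)\to\kappa$ and $\delta(S_j)\ge2^j$. If the Lie ranks in
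$\mathcal S$ are unbounded, we let the ranks of the $S_j$ tend to
infinity. Write $\eta_j(\sigma)=\zeta_{S_j}(\sigma)-1$. Then
\begin{equation}\label{equ:decay}
 \eta_j(\sigma)\le2^{-j(\sigma-\tau)}\eta_j(\tau)
 \qquad\text{for $\sigma>\tau\ge0$.}
\end{equation}
Since $N\le\ell b$ for all classical types, we have $w_S(\tau)\le3$
whenever $\tau>\kappa(S)$. By Theorem~\ref{thm:zeta}, the sequence
$\eta_j(\tau)$ is therefore bounded for each $\tau>\kappa$. Now
\eqref{equ:decay} shows that $\sum_j\eta_j(\sigma)<\infty$ for all
$\sigma>\kappa$.

Given $\varrho\in[\kappa,\infty)$, we put
\[
 G=\prod\nolimits_{j\in\N}S_j^{\,\nu_j},\qquad\text{where }
 \nu_j=\lceil1/\eta_j(\varrho)\rceil.
\]
The series $\sum_j\nu_j\eta_j(\varrho)$ diverges. For $\sigma>\varrho$,
\eqref{equ:decay} gives
$\nu_j\eta_j(\sigma)\le\eta_j(\sigma)+2^{-j(\sigma-\varrho)}$, which is
summable. Thus $\alpha(G)=\varrho$ by \eqref{equ:euler}. Finally, the
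multiplicities $\nu_j=\delta(S_j)^j$ give $\alpha(G)=\infty$.
\end{proof}

\section{Quasi-semisimple groups as profinite
completions}\label{sec:completions}

In this section we prove Theorem~\ref{thm:completion} and
Corollary~\ref{cor:discrete}. To realise $G=\wG/Z$, we construct a
finitely generated subgroup of $\wG$ that has profinite completion $\wG$
and meets $Z$ in a dense subgroup of~$Z$. It will be a \emph{frame} in the
sense of Kassabov and Nikolov~\cite{KN06}. From them we also take the idea
of generating such a group by several copies of one group that lives in
alternating subgroups of the factors. A different construction of frames
is due to Kionke and Schesler~\cite{KS23}.

\subsection{Frames containing given elements}
We use three known results.

\begin{theorem}\label{thm:tools}
\leavevmode
\begin{enumerate}
\item \textup{(Liebeck and Shalev \cite[Theorem~1.1]{LS01})} There is a
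constant $c_0$ such that, for every non-trivial conjugacy class $K$ of a
non-abelian finite simple group $S$, we have $K^m=S$ whenever
$m\ge c_0\log|S|/\log|K|$.
\item \textup{(Liebeck, O'Brien, Shalev and Tiep \cite{LOST11})} In almost
all finite quasi-simple groups every element is a commutator.
\item \textup{(Matui \cite{Ma06}, Grigorchuk and Medynets \cite{GrMe14})}
There is an infinite finitely generated simple group $\Lambda$ that is
locally embeddable into finite groups.
\end{enumerate}
\end{theorem}

The property in (3) means that there are finite groups $F_k$ and maps
$\theta_k\colon\Lambda\to F_k$, $k\in\N$, with the following properties.
For all $x,y\in\Lambda$ we have $\theta_k(xy)=\theta_k(x)\theta_k(y)$ for
almost all $k$. For $x\ne1$ we have $\theta_k(x)\ne1$ for almost all~$k$.
One can take for $\Lambda$ the derived subgroup of the topological full
group of an infinite minimal subshift.

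\begin{lemma}\label{lem:cover}
There is $c_1\in\N$ such that every simple group $S$ of sufficiently large
Lie rank $\ell$ has a subgroup $\Alt(n)$, with $n=n(S)\ge\ell/2$, for
which the following holds. If $x\in\Alt(n)$ moves at least $n/3$ points,
then every element of $S$ is a product of $c_1$ conjugates of~$x$.
\end{lemma}

\begin{proof}
If $S$ is alternating, we take $S$ itself. If $S$ is classical, a Levi
subgroup of type $\mathsf A$ provides a central quotient of $\SL_n(q')$
inside $S$, where $n\ge\ell/2$ and $q'\in\{q,q^2\}$. We then take the
image of the even permutation matrices. By Theorem~\ref{thm:tools}(1), it
suffices to show that $\log|x^S|\gg\log|S|$.

By picking every second point in each non-trivial cycle of $x$, we find a
set $A$ of at least $n/9$ points with $A\cap Ax=\varnothing$. If
$S=\Alt(n)$, then $\Alt(A)$ meets $\mathrm C_S(x)$ trivially. So
$|x^S|\ge|A|!/2$, which is enough.

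If $S$ is classical, split $A$ into two parts $A_1,A_2$ whose sizes differ
by at most one. Let $U\le\SL_n(q')$ be the group of matrices $1+X$ with
$X$ supported on $A_1\times A_2$. Then $U\cap U^x=1$. Distinct unipotent
matrices do not differ by a scalar factor, so $U$ embeds into $S$ and
meets $\mathrm C_S(x)$ trivially. Hence
$\log|x^S|\ge|A_1||A_2|\log q\gg\ell^2\log q\gg\log|S|$.
\end{proof}

For the next two propositions we fix non-abelian finite simple groups
$S_i$, $i\in\N$, whose Lie ranks tend to infinity, and we write
\[
 \oG=\prod\nolimits_iS_i,\quad \oD=\bigoplus\nolimits_iS_i,\qquad
 \wG=\prod\nolimits_i\wS_i,\quad \wD=\bigoplus\nolimits_i\wS_i.
\]
Lemma~\ref{lem:cover} provides subgroups $\Alt(n_i)\le S_i$ for almost all
$i$, with $n_i\to\infty$. Elements defined by means of these subgroups are
understood to be trivial in the finitely many coordinates where the
definition does not apply.

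\begin{proposition}\label{pro:frame}
Suppose that $\oG$ is topologically finitely generated. Then every finite
subset of $\oG$ lies in a finitely generated subgroup $\Delta\le\oG$ such
that $\oD\le\Delta$ and $\Delta/\oD$ has no non-trivial finite quotient.
\end{proposition}

\begin{proof}
First we capture $\oD$, by a device of B.~H.~Neumann~\cite{Ne37}. Let
$n_i'$ be the largest odd number not exceeding $n_i$. Define $u,v\in\oG$
by $u_i=(1\,2\,3)$ and $v_i=(1\,2\,\dots\,n_i')$. Let $\Delta_0$ be a
dense finitely generated subgroup of $\oG$ that contains $u$, $v$ and the
given finite set.

For large $i$ and $k=n_i'-1$, the element $y=[u,u^{v^k}]$ is non-trivial
in coordinate~$i$. It is trivial in every coordinate $j$ with
$n_j'\ge k+3$, so its support $J$ is finite. As $\Delta_0$ projects onto
$\prod_{j\in J}S_j$, it contains the normal closure of $y$ in this
product, and hence it contains~$S_i$. After adjoining finitely many
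further factors, we have $\oD\le\Delta_0$.

Next we map the group $\Lambda$ of Theorem~\ref{thm:tools}(3) into
$\oG/\oD$. For large $i$, let $k(i)$ be the largest $k\le n_i$ with
$4|F_k|\le n_i$. Then $k(i)\to\infty$. Let $F_{k(i)}$ act on $n_i$ points
with the largest possible even number of regular orbits, fixing the
remaining points. This embeds $F_{k(i)}$ into $\Alt(n_i)$, and every
non-trivial element moves at least $n_i/2$ points. The maps
$\theta_{k(i)}$ combine to a homomorphism $\theta\colon\Lambda\to\oG/\oD$.
Fix $1\ne x\in\Lambda$. By Lemma~\ref{lem:cover}, every element of
$\oG/\oD$ is a product of $c_1$ conjugates of $\theta(x)$.

It follows that $\Delta_0/\oD$ lies in a subgroup $\Delta/\oD$ that is
generated by finitely many conjugates of $\theta(\Lambda)$. This subgroup
is finitely generated and has no non-trivial finite quotient, because the
same holds for~$\Lambda$. Since $\oD\le\Delta_0\le\Delta$, the group
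$\Delta$ is finitely generated as well.
\end{proof}

\subsection{Capturing countably many central elements}

\begin{definition}
Let $(H_i)$ be a countable family of groups. A subset
$Y\subseteq\prod_iH_i$ is \emph{tame} if every countable subset of $Y$ has
its image in $\prod_iH_i/\bigoplus_iH_i$ contained in a finitely generated
subgroup.
\end{definition}

Finite sets are tame. Subsets, inverses and finite products
$Y_1\cdots Y_r$ of tame sets are tame, and hence so are conjugates by a
fixed element. Tameness is preserved when the groups $H_i$ are enlarged,
and it does not depend on any finite set of coordinates.

The proof of the next lemma adapts the commutator trick in the embedding
theorem of B.~H.~Neumann and H.~Neumann~\cite{NN59}. The difference is
that each element is stored on a positive proportion of the coordinates of
the base group, so that a fixed word can spread it over all of them.

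\begin{lemma}\label{lem:storage}
Let $H_i$, $i\in\N$, be groups in which every element is a commutator, and
let $j_i\in\N$ with $j_i\to\infty$. Let
$\iota\colon H_i\to H_i\wr\Sym(3^{j_i})$ be the diagonal embedding into
the base group. Then $\prod_i\iota(H_i)$ is tame in
$\prod_i\bigl(H_i\wr\Sym(3^{j_i})\bigr)$.
\end{lemma}

\begin{proof}
Let $h^{(k)}\in\prod_iH_i$, $k\in\N$, be given, and write
$h_i^{(k)}=[x_i^{(k)},y_i^{(k)}]$. We regard the $i$th base group as the
group of functions from $\Omega_i=(\Z/3\Z)^{j_i}$ to $H_i$, and we denote
the standard basis of $\Omega_i$ by $e_1,\dots,e_{j_i}$. For $k\le j_i$,
let $U_k$, respectively $V_k$, be the set of vectors whose first non-zero
entry is in position $k$ and equals $1$, respectively~$2$. These sets are
pairwise disjoint.

Let $f_i$ take the value $x_i^{(k)}$ on $U_k$, for each $k\le j_i$, and
the value $1$ elsewhere. Likewise, let $g_i$ take the value $y_i^{(k)}$ on
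$V_k$, and $1$ elsewhere. Let $\tau_i\in\Sym(\Omega_i)$ be the translation
by $e_1$, and let $\rho_i$ be the cyclic shift of the entries. We claim
that the group $\Sigma$ generated by $f=(f_i)$, $g=(g_i)$,
$\tau=(\tau_i)$ and $\rho=(\rho_i)$ contains each $\iota(h^{(k)})$, up to
finitely many coordinates.

Fix $k$, and consider only the coordinates $i$ with $j_i\ge k$.
Conjugating $\tau$ by powers of $\rho$, we find elements of $\Sigma$ that
act in all these coordinates as the translations by $e_1,\dots,e_k$. In
particular, $\Sigma$ contains a conjugate $g'$ of $g$ with
$g_i'(\omega)=g_i(\omega+e_k)$. For $\omega\in U_l$ we have
\[
 \omega+e_k\in U_l\ \text{ if $l<k$},\qquad
 \omega+e_k\in V_k\ \text{ if $l=k$},\qquad
 \omega+e_k\in U_k\ \text{ if $l>k$}.
\]
So $[f_i,g_i']$ takes the value $h_i^{(k)}$ on $U_k$ and the value $1$
elsewhere. The $3^k$ translates of $U_k$ under
$\langle e_1,\dots,e_k\rangle$ partition $\Omega_i$. Hence the product of
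the corresponding $3^k$ conjugates of $[f,g']$ has $i$th coordinate
$\iota(h_i^{(k)})$.
\end{proof}

\begin{proposition}\label{pro:centre}
The centre of $\wG$ is tame in $\wG$.
\end{proposition}

\begin{proof}
We may discard finitely many factors. We may also treat the linear and
unitary factors separately from the others.

\smallskip
\noindent\textit{Case 1:} no $S_i$ is linear or unitary, so that
$|\Zen(\wS_i)|\le4$. For $J\subseteq\N$ and an element $g$ of $\wG$ or
$\oG$, let $g|_J$ agree with $g$ on $J$ and be trivial elsewhere. The map
$g\mapsto g|_J$ is a homomorphism. Put $Y(g)=\{g|_J\mid J\subseteq\N\}$.
There are four central elements $z^{(1)},\dots,z^{(4)}$ such that
$\Zen(\wG)=Y(z^{(1)})\cdots Y(z^{(4)})$. It is therefore enough to show
that every set $Y(g)$ is tame.

Suppose first that $g\in\oG$. Let $j_i$ be maximal with
$6\cdot3^{j_i}\le n_i$. Permutations of blocks of even size are even, so
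$\Alt(6)\wr\Sym(3^{j_i})\le\Alt(n_i)\le S_i$. Define $\gamma\in\oG$ by
$\gamma_i=\iota\bigl((1\,2\,3)(4\,5\,6)\bigr)$. Every element of $\Alt(6)$
is a commutator, so $Y(\gamma)$ is tame by Lemma~\ref{lem:storage}. As
$\gamma_i$ moves more than $n_i/3$ points, Lemma~\ref{lem:cover} gives
$g=\gamma^{v_1}\cdots\gamma^{v_{c_1}}$ for suitable $v_l\in\oG$. Thus
$Y(g)\subseteq Y(\gamma)^{v_1}\cdots Y(\gamma)^{v_{c_1}}$ is tame.

Now let $g\in\wG$. By Theorem~\ref{thm:tools}(2) we may write $g=[x,y]$,
and then $g|_J=[x|_J,y|_J]$. Let countably many sets $J$ be given. By the
previous paragraph, there is a finitely generated $\Sigma\le\wG$ such that
all the elements $x|_J$ and $y|_J$ lie in $\Sigma\,\wD\,\Zen(\wG)$.
Central factors do not affect commutators, so all the $g|_J$ lie in
$\Sigma\wD$.

\smallskip
\noindent\textit{Case 2:} each $\wS_i$ is a special linear or special
unitary group. We describe the construction in one coordinate and suppress
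the index~$i$. So let $\wS$ be $\SL_d(q)$ or $\SU_d(q)$, the latter taken
with respect to an orthonormal basis. Let $m$ be the largest power of $3$
with $4m^2\le d$, and let $r$ be the largest even number with $mr\le d$.
Then $m$ and $r$ tend to infinity with $i$, and for large $i$ we have
\[
 d-mr<2m\qquad\text{and}\qquad r>3m.
\]
Let $H$ be $\SL_r(q)$ or $\SU_r(q)$, accordingly. Dividing the first $mr$
basis vectors into $m$ blocks of even size $r$, we obtain
$H\wr\Sym(m)\le\wS$. By Theorem~\ref{thm:tools}(2) and
Lemma~\ref{lem:storage}, the set $Y=\prod_i\iota(H_i)$ is tame in~$\wG$.

Let $B$ consist of the last position in each block, together with the
$d-mr$ positions outside the blocks. Then $|B|<3m\le r-1$. Choose an even
permutation matrix $\pi$ such that conjugation by $\pi$ moves the
positions in $B$ into $\{1,\dots,r-1\}$. Let $y$ be a permutation matrix
that shifts $1,\dots,r-1$ cyclically and fixes all other positions. It
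lies in $\wS$, because $r-1$ is odd.

Now let $z=\lambda\cdot1$ be any central element of $\wS$, and put
\[
 h=\diag(\lambda,\dots,\lambda,\lambda^{1-r})\in H.
\]
The diagonal matrix $\iota(h)^{-1}z$ has entries $1$ outside $B$. Hence
\[
 \bigl(\iota(h)^{-1}z\bigr)^\pi=\diag(\mu_1,\dots,\mu_{r-1},1,\dots,1),
\]
where $\mu_l\in\langle\lambda\rangle$ and $\mu_1\cdots\mu_{r-1}=1$. So the
equations $\xi_l^{-1}\xi_{l+1}=\mu_l$, with indices read modulo $r-1$,
have a solution $\xi_1,\dots,\xi_{r-1}$ in $\langle\lambda\rangle$. Put
\[
 h'=\diag\bigl(\xi_1,\dots,\xi_{r-1},(\xi_1\cdots\xi_{r-1})^{-1}\bigr)
 \in H.
\]
With the appropriate direction of the shift $y$, we obtain
$(\iota(h)^{-1}z)^\pi=[\iota(h'),y]$.

The matrices $\pi$ and $y$ do not depend on $\lambda$. Collecting them
over all coordinates into two elements of $\wG$, we conclude that
\[
 \Zen(\wG)\subseteq Y\,\pi\,Y^{-1}y^{-1}\,Y\,y\,\pi^{-1},
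\]
and the set on the right is tame.
\end{proof}

\subsection{The criterion}
The following lemma is \cite[Proposition~5.7]{KPS26} when the field is
$\mathbb C$, and the proof is the same.

\begin{lemma}\label{lem:linear}
Let $\Gamma$ be a finitely generated group such that $\widehat\Gamma$ is
quasi-semisimple. Then every finite dimensional linear representation of
$\Gamma$, over any field, has finite image.
\end{lemma}

\begin{proof}
A finitely generated linear group has a subgroup of finite index that is
residually a finite $p$-group for some prime $p$
\cite[Theorem~4.7]{We73}. If the image were infinite, some open subgroup
of $\widehat\Gamma$ would thus have an infinite pro-$p$ quotient. However,
every open subgroup of $\widehat\Gamma$ contains the image of a cofinite
subproduct of the universal covering group. This image is open and
topologically perfect, so it maps trivially to any pro-$p$ group.
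\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
We may suppose that $G$ is infinite. The necessity of the conditions
follows by a standard argument; compare with the introduction
of~\cite{KN06}. Let $G\cong\widehat\Gamma$ with $\Gamma$ finitely
generated. Then $G$ is finitely generated, so each simple factor has
finite multiplicity. Assume that the Lie ranks are not growing. Then
$\Gamma$ has an infinite sequence of simple quotients of Lie type, of
bounded rank and with orders tending to infinity. They are linear of
bounded dimension, so a non-principal ultraproduct of these quotient maps
is a linear representation of~$\Gamma$. By Lemma~\ref{lem:linear} its
kernel has finite index, and hence it is finitely generated. The kernel
therefore maps trivially to infinitely many of the simple quotients. This
bounds their orders, a contradiction.

Conversely, let $G$ be finitely generated with growing Lie ranks. Write
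$G=\wG/Z$ with $Z\le\Zen(\wG)$ closed. Let $X\subseteq\wG$ consist of a
countable dense subset of $Z$ and one preimage of each of the prescribed
elements of~$G$. Almost all elements of the countable set $X$ are central.
By Proposition~\ref{pro:centre}, there are $g_1,\dots,g_k\in\wG$ with
$X\subseteq\langle g_1,\dots,g_k\rangle\wD$. By
Theorem~\ref{thm:tools}(2), we may change them in finitely many
coordinates so that $g_l=[x_l,y_l]$ with $x_l,y_l\in\wG$.

Apply Proposition~\ref{pro:frame} to the images of all $x_l,y_l$ in $\oG$,
and let $\Delta$ be the resulting group. Both $\oD$ and the finitely
generated group $\Delta/\oD$ are perfect, so $\Delta$ is perfect. Let $E$
be its full preimage in $\wG$, and put $\Sigma=[E,E]$. Then $\Sigma$
contains $\wD$ and all $g_l$, and hence it contains~$X$.

Since $\Sigma$ maps onto $\Delta$, there is a finitely generated
$\Sigma_0\le\Sigma$ with $E=\Sigma_0\Zen(\wG)$. It follows that
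$\Sigma=[\Sigma_0,\Sigma_0]\le\Sigma_0$. Thus $\Sigma=\Sigma_0$ is
finitely generated and perfect. Moreover, $\Sigma/\wD$ is a central
extension of $\Delta/\oD$. Every finite quotient of $\Sigma/\wD$ is
therefore abelian, and hence trivial.

We claim that the inclusion of the dense subgroup $\Sigma$ induces an
isomorphism $\widehat\Sigma\cong\wG$. Let $K\trianglelefteq\Sigma$ be of
finite index. The set $J$ of all $i$ with $|S_i|\le|\Sigma:K|$ is finite,
and $\wS_i\le K$ for $i\notin J$. Let $\Sigma_J$ be the kernel of the
projection from $\Sigma$ to $\prod_{i\in J}\wS_i$. Then
$\Sigma_J\cap\wD\le K$, and the group
$\Sigma_J/(\Sigma_J\cap\wD)\cong\Sigma/\wD$ has no non-trivial finite
quotient. Hence $\Sigma_J\le K$. So $K$ is open in the topology induced
from $\wG$, which proves the claim.

Finally, put $\Gamma=\Sigma Z/Z\le G$. This group is finitely generated
and contains the prescribed elements. As $\Gamma\cong\Sigma/(\Sigma\cap Z)$,
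its profinite completion is the quotient of $\wG$ by the closure of
$\Sigma\cap Z$. By the choice of $X$, this closure is $Z$, and hence
$\widehat\Gamma\cong G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Theorem~\ref{thm:spectrum} provides a semisimple group $H$ with factors in
$\mathcal S$, growing Lie ranks and $\alpha(H)=\varrho$. Let $G$ be
quasi-semisimple with $\oG\cong H$. Then $\alpha(G)=\varrho$ by
Theorem~\ref{thm:invariance}. Quasi-semisimple groups with PRG are
finitely generated \cite[Theorem~1.2(2)]{KPS26}, so
Theorem~\ref{thm:completion} gives $G\cong\widehat\Gamma$ for a finitely
generated group~$\Gamma$. Lemma~\ref{lem:linear} shows that
$\zeta_\Gamma=\zeta_G$.
\end{proof}

\end{document}
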